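# A short proof of the cube and Beck–Chevalley characterisations of Goursat categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gran and Rodelo characterised Goursat categories by a stability property of pullbacks of split epimorphisms, and by a Beck–Chevalley condition. We prove their theorem directly from the identity $RSR=SRS$. A pullback $X\times_YZ$ of split epimorphisms has split projections onto $Y$, $X$ and $Z$, and the proof applies the identity once for each of them. The converse follows from one explicit diagram.

## 1. The theorem

Let $\mathcal C$ be a regular category. It is a *Goursat category* [2] if $RSR=SRS$ for all equivalence relations $R,S$ on a common object. We write $\mathrm{Eq}(f)$ for the kernel pair of $f$.

A *point* over $Y$ is a triple $(X,f,i)$ with $f\colon X\to Y$ and $fi=1_Y$. Consider four points, joined by regular epimorphisms $\alpha,\beta,\gamma$:

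$$
\begin{array}{ccccc}
X & \underset{i}{\overset{f}{\rightleftarrows}} & Y & \underset{k}{\overset{l}{\leftrightarrows}} & Z\\[4pt]
{\scriptstyle\alpha}\big\downarrow & & {\scriptstyle\beta}\big\downarrow & & {\scriptstyle\gamma}\big\downarrow\\[4pt]
U & \underset{j}{\overset{g}{\rightleftarrows}} & W & \underset{m}{\overset{h}{\leftrightarrows}} & V
\end{array}
\qquad
\begin{aligned}
g\alpha&=\beta f, & \alpha i&=j\beta,\\
h\gamma&=\beta l, & \gamma k&=m\beta .
\end{aligned}
\tag{D}
$$

Put $P=X\times_YZ$. Its projections $\pi_X,\pi_Z$ have sections $\sigma_X=\langle 1,kf\rangle$ and $\sigma_Z=\langle il,1\rangle$. The *comparison morphism* is

$$\lambda=\langle\alpha\pi_X,\gamma\pi_Z\rangle\colon P\to U\times_WV.$$

A *cube* on (D) is a regular epimorphism $\delta\colon P\to A$ together with morphisms $p\colon A\to U$, $q\colon A\to V$, $s\colon U\to A$ and $t\colon V\to A$ such that

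$$
p\delta=\alpha\pi_X,\qquad q\delta=\gamma\pi_Z,\qquad \delta\sigma_X=s\alpha,\qquad \delta\sigma_Z=t\gamma .
\tag{C}
$$

Since $\alpha,\beta,\gamma,\delta$ are epimorphisms, the face $A,U,V,W$ inherits the equations of the face $P,X,Z,Y$. In particular $ps=1$, $qt=1$ and $gp=hq$. So these are exactly the cubes of [5, Theorem 1.3(iii)].

Write $\mathrm{Pt}_Y$ for the category of points over $Y$. If $\mathcal C$ has pushouts along split monomorphisms, the pullback functor $\beta^*\colon\mathrm{Pt}_W\to\mathrm{Pt}_Y$ has a left adjoint $\beta_!$, which pushes out the section along $\beta$.

**Theorem** (Gran–Rodelo [5, Theorems 1.3 and 1.4]). *For a regular category $\mathcal C$, the following are equivalent.*

* **(i)** *$\mathcal C$ is a Goursat category.*
* **(ii)** *For every diagram* (D), *$\lambda$ is a regular epimorphism.*
* **(iii)** *For every cube, $\langle p,q\rangle\colon A\to U\times_WV$ is an isomorphism.*

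*If $\mathcal C$ has pushouts along split monomorphisms, these are also equivalent to each of the following.*

* **(iv)** *For every regular epimorphism $\beta$, the functor $\beta_!$ preserves binary products.*
* **(v)** *For every square as in the left half of* (D), *the Beck–Chevalley condition $\alpha_!f^*\cong g^*\beta_!$ holds.*

As usual, (v) means that the canonical natural transformation is invertible. Section 6 shows that an arbitrary natural isomorphism is enough.

### Previous proofs

The simplest proof of the whole theorem known to me is the original one. (I refer to the December 2015 arXiv version of [5].) It has three substantial parts.

* For (i)⇒(ii), it starts from the Carboni–Kelly–Pedicchio inequality $QQ^\circ QQ^\circ\le QQ^\circ$ for arbitrary relations [2]. It deduces the inequality $(1\wedge T)T^\circ(1\wedge T)\le TT$. It then applies this to an auxiliary relation on $Y\times U\times V$, constructed from an eightfold product.
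* For (iii), it constructs another auxiliary relation, uses the first inequality again, and then applies Gumm's Shifting Lemma [7].
* For (ii)⇒(i), it quotes the characterisation of Goursat categories by Goursat pushouts [4].

Jacqmin and Rodelo [9] later characterised $n$-permutable categories by stability properties of regular epimorphisms, using an embedding theorem, approximate co-operations and unconditional exactness properties. Hoefnagel [8] and Bourn [1] study related consequences of the Shifting Lemma in categories of points. The equivalence (i)⇔(iii) is quoted as a tool in [6].

### What is new

The contribution is the proof. The implications (i)⇒(ii) and (i)⇒(iii) become three applications of a single lemma with a two-line proof. They need no auxiliary relational inequality, Shifting Lemma or embedding theorem, and they apply 3-permutability only to kernel pairs on $P$. The converse is also proved from the definition, so no other characterisation of Goursat categories is assumed anywhere.

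There are two small by-products. The conclusions of (ii) and (iii) need 3-permutability only on the single object $P$ (Section 3), and the isomorphism in (v) need not be canonical (Section 6).

Some ingredients have antecedents. The lemma is an elementwise form of the Goursat pushout property [4]. Its third application specialises the usual derivation of the Shifting Lemma from 3-permutability; shifting along the two projections of a pullback also appears in [1, 8]. The diagram in Section 4 merges two known steps, from Goursat pushouts to images of equivalence relations [4] and from those to 3-permutability [2]; see [3] for both. The formal arguments of Section 5 follow [5].

## 2. Elements

We use generalised elements in the standard way [2]. An *element* of $X$ is a morphism $T\to X$. The phrases "there exists" and "choose" allow us first to precompose all the elements under discussion with a regular epimorphism $T'\to T$. This is harmless, because equality of elements and membership in a subobject can both be tested after such a precomposition.

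Regular epimorphisms are stable under pullback and composition, and if a composite $ee'$ is a regular epimorphism then so is $e$. This gives the two rules we need.

1. A morphism $e\colon X\to Y$ is a regular epimorphism if and only if for every element $y$ of $Y$ there exists $x$ with $ex=y$. For one direction, pull $e$ back along $y$. For the other, take $y=1_Y$.
2. We have $(a,d)\in RSR$ if and only if there exist $b,c$ with $a\,R\,b\,S\,c\,R\,d$. Indeed, $RSR$ is the image of the object of such chains under $(a,b,c,d)\mapsto(a,d)$.

## 3. From 3-permutability to the cube

Assume in this section that $\mathcal C$ is a Goursat category.

**Lemma.** *Let $\varphi\colon P\to B$ have a section $\sigma$, and let $\psi$ be any morphism with domain $P$. If $\psi\sigma\varphi$ takes the same value on two elements $a,b$, then there exist $a',b'$ with*

$$\psi a'=\psi a,\qquad \psi b'=\psi b,\qquad \varphi a'=\varphi b'.$$

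*Proof.* Put $R=\mathrm{Eq}(\psi)$ and $S=\mathrm{Eq}(\varphi)$. Then $a\;S\;\sigma\varphi a\;R\;\sigma\varphi b\;S\;b$. Since $SRS=RSR$, there exist $a',b'$ with $a\;R\;a'\;S\;b'\;R\;b$. ∎

In words, we may make $\varphi$ agree on $a$ and $b$ without changing their images under $\psi$.

**Proof of (i)⇒(ii).** Let $(u,v)$ be an element of $U\times_WV$. Choose $x,z$ with $\alpha x=u$ and $\gamma z=v$, and put $a=\sigma_Xx$ and $b=\sigma_Zz$.

*The projection onto $Y$.* Apply the Lemma with $\varphi=f\pi_X=l\pi_Z$, $\sigma=\langle i,k\rangle$ and $\psi=\lambda$. Its hypothesis holds because $\lambda\sigma=\langle j,m\rangle\beta$ and

$$\beta\varphi a=\beta fx=gu=hv=\beta lz=\beta\varphi b .$$

We obtain $a'=(x_1,z_1)$ and $b'=(x_2,z_2)$ with $\alpha x_1=u$, $\gamma z_2=v$ and $fx_1=lz_2$. Thus $(x_1,z_2)$ is an element of $P$, and $\lambda(x_1,z_2)=(u,v)$. ∎

**Proof of (i)⇒(iii).** We have $\langle p,q\rangle\delta=\lambda$, so $\langle p,q\rangle$ is a regular epimorphism by (ii). It remains to show that it is a monomorphism. As $\delta$ is a regular epimorphism, it suffices to show that $\lambda a=\lambda b$ implies $\delta a=\delta b$.

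So let $\lambda a=\lambda b$. This says that $\alpha\pi_X$ and $\gamma\pi_Z$ each agree on $a$ and $b$. Replacing $a$ and $b$ by elements with the same respective images under $\delta$ affects neither this hypothesis nor the desired conclusion.

*The projection onto $X$.* The morphism $\delta\sigma_X\pi_X=s\alpha\pi_X$ agrees on $a$ and $b$. By the Lemma with $\varphi=\pi_X$ and $\psi=\delta$, we may assume that $\pi_Xa=\pi_Xb$.

*The projection onto $Z$.* Now the morphism

$$\langle\delta,\pi_X\rangle\,\sigma_Z\pi_Z=\langle t\gamma\pi_Z,\ il\pi_Z\rangle=\langle t\gamma\pi_Z,\ if\pi_X\rangle$$

agrees on $a$ and $b$. By the Lemma with $\varphi=\pi_Z$ and $\psi=\langle\delta,\pi_X\rangle\colon P\to A\times X$, we may also assume that $\pi_Za=\pi_Zb$. This replacement preserves the images under both $\delta$ and $\pi_X$.

Both coordinates now agree. Hence $a=b$, and so $\delta a=\delta b$. ∎

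**Remark.** We used 3-permutability only for the three pairs

$$\bigl(\mathrm{Eq}(\lambda),\mathrm{Eq}(f\pi_X)\bigr),\qquad\bigl(\mathrm{Eq}(\delta),\mathrm{Eq}(\pi_X)\bigr),\qquad\bigl(\mathrm{Eq}\langle\delta,\pi_X\rangle,\mathrm{Eq}(\pi_Z)\bigr).$$

So in any regular category, the conclusions of (ii) and (iii) hold for a given diagram whenever the kernel pairs on $X\times_YZ$ are 3-permutable. For instance, they hold in an arbitrary variety if this one algebra has 3-permutable congruences.

## 4. The converses

**Proof of (iii)⇒(ii).** Factor $\lambda=n\delta$, where $\delta\colon P\to A$ is a regular epimorphism and $n=\langle p,q\rangle$ is a monomorphism. Then

$$n\delta\sigma_X=\langle 1,mg\rangle\alpha,\qquad n\delta\sigma_Z=\langle jh,1\rangle\gamma .$$

Since $\alpha,\gamma$ are regular epimorphisms and $n$ is a monomorphism, there are $s,t$ with $\delta\sigma_X=s\alpha$ and $\delta\sigma_Z=t\gamma$. This is a cube, so $n$ is invertible by (iii). ∎

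**Proof of (ii)⇒(i).** Let $R,S$ be equivalence relations on an object $W$. Put

$$X=\{(a,b,c,d)\in W^4 : a\,R\,b\,S\,c\,R\,d\},\qquad Y=R,\qquad U=RSR,$$

and define

$$
\begin{aligned}
f(a,b,c,d)&=(a,b), & i(a,b)&=(a,b,b,a), & \alpha(a,b,c,d)&=(a,d),\\
g(a,d)&=a, & j(a)&=(a,a), & \beta(a,b)&=a .
\end{aligned}
$$

Here $\alpha$ is a regular epimorphism by the definition of $RSR$, and $\beta$ is split by the diagonal. The formulas give $fi=1$, $gj=1$, $g\alpha=\beta f$ and $\alpha i=j\beta$. Use this square for both halves of (D).

Suppose that $d\;S\;a\;R\;a'\;S\;d'$. Then $(a,d)$ and $(a,d')$ both lie in $RSR$, so together they form an element of $U\times_WU$. By (ii), it lifts to an element of $X\times_YX$. This is a pair of chains with the same first two terms:

$$a\;R\;b\;S\;c\;R\;d,\qquad a\;R\;b\;S\;c'\;R\;d' .$$

Hence $d\;R\;c\;S\;c'\;R\;d'$. This proves $SRS\le RSR$, and exchanging $R$ and $S$ gives equality. ∎

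Thus (i), (ii) and (iii) are equivalent.

## 5. The Beck–Chevalley condition

Assume now that $\mathcal C$ has pushouts along split monomorphisms. For a regular epimorphism $\beta\colon Y\to W$ and a point $Z$ over $Y$, let $\eta_Z\colon Z\to\beta_!Z$ be the pushout coprojection. It is a pushout of $\beta$, hence a regular epimorphism.

Given the left half of (D) and a point $(Z,l,k)$, complete (D) by taking $V=\beta_!Z$ and $\gamma=\eta_Z$. We have $f^*Z=(P,\pi_X,\sigma_X)$. Let $(A,p,s)=\alpha_!f^*Z$, with coprojection $\delta\colon P\to A$, again a regular epimorphism. The canonical Beck–Chevalley morphism is the morphism of points over $U$

$$\kappa=\langle p,q\rangle\colon\ \alpha_!f^*Z=A\longrightarrow U\times_WV=g^*\beta_!Z$$

determined by $\kappa\delta=\lambda$. Since

$$\delta\sigma_Zk=\delta\sigma_Xi=s\alpha i=sj\beta,$$

the pushout defining $V$ yields $t\colon V\to A$ with $t\gamma=\delta\sigma_Z$. So the equations (C) hold, and these data form a cube.

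**Proof of (iii)⇒(v).** Apply (iii) to this cube. ∎

**Proof of (v)⇒(iv).** Given points $X,Z$ over $Y$, take $U=\beta_!X$ and $\alpha=\eta_X$ above. The product of $X$ and $Z$ in $\mathrm{Pt}_Y$ is $P$, with section $\sigma_Xi$. By pasting pushouts, $A=\beta_!P$ and $\delta=\eta_P$. The equation $\kappa\delta=\lambda$ then identifies $\kappa$ with the product comparison $\beta_!P\to\beta_!X\times_W\beta_!Z$. It is invertible by (v). ∎

**Proof of (iv)⇒(ii).** In any diagram (D), the pushouts give factorisations $\alpha=\alpha'\eta_X$ and $\gamma=\gamma'\eta_Z$, where $\alpha',\gamma'$ are regular epimorphisms over $W$. By (iv), $\lambda$ is the composite

$$P\xrightarrow{\ \eta_P\ }\beta_!P\;\cong\;\beta_!X\times_W\beta_!Z\xrightarrow{\ \alpha'\times_W\gamma'\ }U\times_WV .$$

The last arrow is a pullback of $\alpha'$ followed by a pullback of $\gamma'$. So $\lambda$ is a regular epimorphism. ∎

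This completes the proof of the Theorem.

## 6. A supplement: non-canonical isomorphisms

In [5], condition (v) is worded as "there is a functor isomorphism", while the proof uses the canonical one. We show that the two readings are equivalent.

We use a general fact about adjunctions [10, Lemma A1.1.1]: *if $F\dashv G$ and there is any natural isomorphism $FG\cong 1$, then $G$ is fully faithful.* To see this, transport the comonad structure of $FG$ to the identity functor. Its counit has a right inverse. Natural endomorphisms of an identity functor commute, so the counit is invertible.

**Proposition.** *Let $\mathcal C$ be regular with pushouts along split monomorphisms. If every square in* (v) *admits some natural isomorphism $\alpha_!f^*\cong g^*\beta_!$, then* (ii) *holds, and hence so does* (v).

*Proof.* Take a diagram (D). We may assume that $V=\beta_!Z$ and $\gamma=\eta_Z$, since the general comparison morphism is obtained from this one by composing with the regular epimorphism $1\times_W\gamma'$. Form the cube of Section 5.

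Apply the hypothesis to the square $(g,1_W)\colon(U,g,j)\to(W,1,1)$. This gives $g_!g^*\cong1$, so $g^*$ is fully faithful.

The hypothesis also gives an isomorphism $\theta\colon g^*V\to A$ in $\mathrm{Pt}_U$. By fullness, $\kappa\theta=g^*(e)=1\times_We$ for some endomorphism $e$ of the point $V$. Taking second components gives $q\theta=e\pi_V$, where $\pi_V\colon U\times_WV\to V$ is the projection. Therefore

$$e\,\pi_V\,\theta^{-1}t=qt=1 .$$

So $e$ is a split epimorphism, and its pullback $\kappa\theta$ is a regular epimorphism. Hence $\kappa$ and $\lambda=\kappa\delta$ are regular epimorphisms. ∎

## References

[1] D. Bourn, *On congruence modular varieties and Gumm categories*, arXiv:2103.12387.

[2] A. Carboni, G. M. Kelly and M. C. Pedicchio, *Some remarks on Maltsev and Goursat categories*, Appl. Categ. Structures 1 (1993), 385–421.

[3] M. Gran, *An introduction to regular categories*, arXiv:2004.08964.

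[4] M. Gran and D. Rodelo, *A new characterisation of Goursat categories*, Appl. Categ. Structures 20 (2012), 229–238.

[5] M. Gran and D. Rodelo, *Beck–Chevalley condition and Goursat categories*, J. Pure Appl. Algebra 221 (2017), no. 10; arXiv:1512.04066.

[6] M. Gran, D. Rodelo and I. Tchoffo Nguefeu, *Some remarks on connectors and groupoids in Goursat categories*, Log. Methods Comput. Sci. 13(3:14) (2017), 1–12.

[7] H. P. Gumm, *Geometrical methods in congruence modular algebras*, Mem. Amer. Math. Soc. 45 (1983), no. 286.

[8] M. Hoefnagel, *Products and coequalizers in pointed categories*, arXiv:1910.12517.

[9] P.-A. Jacqmin and D. Rodelo, *Stability properties characterising $n$-permutable categories*, Theory Appl. Categ. 32 (2017), no. 45, 1563–1587.

[10] P. T. Johnstone, *Sketches of an Elephant: A Topos Theory Compendium*, Vol. 1, Oxford University Press, 2002.
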